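# A min–max proof of the Eyring–Kramers law for Markovian jump processes with symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berglund and Dutercq computed the eigenvalues and mean transition times of a metastable reversible jump process with a finite symmetry group, by repeatedly block-triangularising the generator. We give a short proof based on the min–max principle. A basis that does not depend on the temperature almost diagonalises both the Dirichlet form and the scalar product. Each eigenvalue is therefore a Rayleigh quotient, up to an exponentially small relative error. This gives a single formula, in terms of stabilisers, for all irreducible representations. The formula also covers cases in which the original statements have to be amended.

*Mathematics Subject Classification.* 60J27 (primary), 20C35, 15A42 (secondary).

## 1. Introduction

A particle in a potential landscape, driven by noise of small intensity $\varepsilon$, stays for long periods near local minima. By the Eyring–Kramers law [9, 12], it leaves a minimum $x$ through a saddle $e$ at a rate close to

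$$\frac{c_e}{m_x}\,e^{-(V_e-V_x)/\varepsilon},\tag{1.1}$$

where $V_x$ and $V_e$ are the values of the potential, and $m_x$ and $c_e$ are given by its Hessians. Rigorous versions were obtained in [5, 6, 10].

Taking (1.1) as exact rates defines a Markovian jump process on the set of minima. Wentzell [16] found the exponential order of its eigenvalues. For landscapes in general position, the prefactors and the link with transition times follow from the potential theory of Bovier, Eckhoff, Gayrard and Klein [4].

A symmetry group destroys general position. Berglund and Dutercq [2] treated this case by splitting the generator according to the irreducible representations of the group. Their main result is that, for some $\theta>0$, the nonzero eigenvalues have the form

$$\lambda=-C\,e^{-H/\varepsilon}\,[1+O(e^{-\theta/\varepsilon})],\tag{1.2}$$

with $C$ and $H$ expressed through orbits and stabilisers. It is stated in three parts, [2, Theorems 3.2, 3.5 and 3.9]. Their proof eliminates one orbit at a time. Each step solves a quadratic matrix equation, expands the solution in a series, and checks by modifying paths that communication heights are preserved.

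The proof given here needs no such iteration. The Dirichlet form is a sum over saddle heights $u$, and the scalar product is a sum over energies $v$. For each pair $(u,v)$ we diagonalise the two corresponding terms, on the space of functions that annihilate all earlier terms. The resulting vectors are almost orthogonal for both full forms, and the min–max principle gives (1.2). This argument is Section 6.1, and it uses no non-degeneracy assumption.

Three points in [2] need amendment, as the examples of Section 4 show.

- The formula for mean hitting times does not hold for every initial distribution. In general it carries a hitting probability as an extra factor.
- The rule for one-dimensional representations presupposes that a certain auxiliary process exists and has a metastable hierarchy. We prove the rule whenever this is so.
- In the non-degeneracy assumption for higher-dimensional representations, the leading coefficient has to be understood as an invertible matrix.

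Our Theorem 3.1 gives all eigenvalues without either of the last two conditions.

Several ingredients are borrowed. The use of representations, and the Schur complements in Section 3.4, come from [2]. Indicator functions of valleys are classical test functions [11], and almost orthogonal quasimodes are central to [10]. Lemma 6.1 is a standard principle for graded matrices, see [1]. The pairing of saddle heights with energies is that of persistence theory, which was brought to this subject in [13]. The sets used in Section 6.3 appear in [7], and Section 7 follows the potential-theoretic approach of [4].

The closest results on degenerate landscapes are those of Colin de Verdière, Pan and Ycart [8], who obtain equivalents of the spectrum from singular limits of symmetric matrices, and of Michel [14], who uses an induction on Schur complements (see also [3]). The existence of prefactors in degenerate cases is thus known. Our contribution is the direct proof and the formula of Theorem 3.1.

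Section 2 fixes the setting, Section 3 states the results, and Section 4 contains examples. The proofs are in Section 5 for the group theory and the hierarchy, Section 6 for eigenvalues, and Section 7 for hitting times.

*Notations:* Scalar products are linear in the second argument, and $Q(f)=Q(f,f)$ for a Hermitian form $Q$. We write $1_A$ for the indicator function of $A$, and $\tau_A=\inf\{t\ge0: X_t\in A\}$. All estimates concern small $\varepsilon$, and eigenvalues are counted with multiplicity.

## 2. Setting

### 2.1 Metastable Markovian jump processes

Let $(\mathcal X,E)$ be a finite connected graph. Each state $x$ has an *energy* $V_x$ and a weight $m_x>0$. Each edge $e$ has a *height* $V_e$ and a weight $c_e>0$. Put

$$\mu_x=m_xe^{-V_x/\varepsilon},\qquad \kappa_e=c_ee^{-V_e/\varepsilon}.$$

The process $X_t$ jumps from $x$ along the edge $e=\{x,y\}$ at rate $L_{xy}=\kappa_e/\mu_x$. We call its generator $L$, and set $h_{xy}=V_e-V_x$.

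For functions with values in a finite-dimensional Hilbert space $W$, define

$$\mathcal N(f,f')=\sum_x\mu_x\langle f(x),f'(x)\rangle,\qquad \mathcal E(f,f')=\sum_{e=\{x,y\}}\kappa_e\langle f(x)-f(y),f'(x)-f'(y)\rangle .$$

Then $\mathcal E(f,f')=\mathcal N(f,-Lf')$. The *eigenvalues of $\mathcal E$ on a subspace $U$* are those of $\mathcal E|_U$ relative to the scalar product $\mathcal N|_U$. By the min–max principle, the $\ell$-th smallest equals

$$\min_{Z\subset U,\ \dim Z=\ell}\ \ \max_{0\ne f\in Z}\ \frac{\mathcal E(f)}{\mathcal N(f)}.\tag{2.1}$$

If $U$ is invariant under $L$, these are the eigenvalues of $-L$ on $U$.

### 2.2 Symmetry groups and their representations

Let $G$ be a group of bijections of $\mathcal X$ with $L_{g(x)g(y)}=L_{xy}$ for all $\varepsilon$. Since the invariant probability measure is unique, $G$ preserves all energies, heights and weights. Denote the orbits by $A_1,\dots,A_{n_G}$, choose $a_i\in A_i$, and let $v_i=V_{a_i}$.

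For a state, an edge or a set of states $D$, let $G_D$ be the subgroup mapping $D$ to itself. Set

$$m_i^*=\frac{m_{a_i}}{|G_{a_i}|},\qquad c_e^*=\frac{c_e}{|G_e|}.$$

If the ends $a,b$ of $e$ lie in different orbits, then $G_e=G_a\cap G_b$.

Let $\pi=\pi^{(p)}$ be an irreducible unitary representation of $G$, on a space $W$ of dimension $d$. The index $p=0$ denotes the trivial representation. As in [2], $L^{(p)}$ is the restriction of $L$ to the image of the projector

$$P^{(p)}\varphi=\frac d{|G|}\sum_{g\in G}\overline{\operatorname{Tr}\pi(g)}\ \varphi\circ g .$$

The spectra of the $L^{(p)}$ together form the spectrum of $L$. We work with the space

$$U^{(p)}=\{f:\mathcal X\to W \ :\ f(g(x))=\pi(g)f(x)\text{ for all }g,x\}.$$

It is the direct sum of the subspaces $U_i$ of functions supported in $A_i$. The orbit $A_i$ is *active* if $U_i\ne0$. We write $L^{(p)}_{ij}:U_j\to U_i$ for the blocks of $L$. Finally, $W_D$ is the subspace of $W$ fixed by $\pi(G_D)$, and $P_D=|G_D|^{-1}\sum_{g\in G_D}\pi(g)$ is the orthogonal projector on it.

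**Lemma 2.1.**

(a) $L^{(p)}$ is similar to a direct sum of $d$ copies of $L|_{U^{(p)}}$, and the similarity respects the decomposition into orbits.

(b) For $f\in U^{(p)}$,
$$\mathcal N(f)=|G|\sum_i m_i^*e^{-v_i/\varepsilon}\|f(a_i)\|^2,\qquad \mathcal E(f)=|G|\sum_{e=\{x,y\}}c_e^*e^{-V_e/\varepsilon}\|f(x)-f(y)\|^2,$$
where the last sum contains one edge from each orbit of edges.

(c) Evaluation at $a_i$ identifies $U_i$ with $W_{a_i}$. Then $L^{(p)}_{ij}=\sum_{y\in A_j}L_{a_iy}\,\pi(g_y)$, where $g_y(a_j)=y$. For $i\neq j$, the orbit of an edge $e=\{a_i,a_j\}$ contributes $(c_e^*/m_i^*)\,e^{-(V_e-v_i)/\varepsilon}P_{a_i}$ to this block.

### 2.3 Metastable hierarchy

The *height* of a path is the largest height of its edges. Let $v_i+H(A_i,B)$ be the least height of a path from $A_i$ to a set $B$. Write

$$\mathcal M_k=A_1\cup\dots\cup A_k,\qquad H_k=H(A_k,\mathcal M_{k-1}),\qquad u_k=v_k+H_k .$$

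The next two assumptions are those of [2, Section 2.4]. We need the second one only in Section 3.4.

**Assumption 2.2.** The orbits can be ordered so that, for every $k\ge2$,

(i) $H_k<H(A_i,\mathcal M_k\setminus A_i)$ for all $i<k$;

(ii) the edges of height $u_k$ form a single orbit, represented by an edge $e^*(k)$.

**Assumption 2.3.** Two edges $\{x,y\}$ and $\{x',y'\}$ with $h_{xy}=h_{x'y'}$ belong to the same orbit.

We fix $\theta>0$ such that, within each of the families $(V_x)$, $(V_e)$ and $(H_k)$, distinct values differ by at least $2\theta$. We put $\delta=e^{-\theta/\varepsilon}$, and write $a\simeq b$ for $a=b\,[1+O(\delta)]$.

A *$u$-valley* is a connected component of the graph obtained by deleting all edges of height at least $u$. Its *base* is the orbit of least index that meets it. The group permutes the $u$-valleys, and two of them lie in the same orbit exactly when they have the same base.

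**Lemma 2.4.** Assumption 2.2(i) implies:

(a) $H_2>H_3>\dots>H_{n_G}$.

(b) A path of height $u_k$ from $A_k$ to $\mathcal M_{k-1}$ ends at an energy below $v_k$.

(c) The lowest states of a valley are exactly those that belong to its base.

If Assumption 2.2(ii) holds as well, then:

(d) The edge $e^*(k)$ joins $u_k$-valleys with bases $A_k$ and $A_i$, where $i<k$ and $v_i<v_k$. In particular the $u_k$ are distinct. An edge of any other height $u$ has its ends in $u$-valleys of the same orbit.

## 3. Results

### 3.1 A formula for all representations

**Theorem 3.1.** Let Assumption 2.2 hold. Up to factors $1+O(\delta)$, the nonzero eigenvalues of $-L$ on $U^{(p)}$ are the following numbers.

1. For each $k\ge2$, let $e=e^*(k)$ join the $u_k$-valleys $D$, with base $A_k$, and $D'$, with base $A_i$. This edge contributes
$$\frac{c_e^*}{m_k^*}\,e^{-H_k/\varepsilon}\quad(\dim W_D\text{ times})\qquad\text{and}\qquad \rho\,\frac{c_e^*}{m_i^*}\,e^{-(u_k-v_i)/\varepsilon},\tag{3.1}$$
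where $\rho$ runs over the nonzero eigenvalues of $1-P_{D'}P_D$ on $W_{D'}$.

2. For each other height $u$, take one valley $D$ from each orbit of $u$-valleys, and let $A_i$ be its base. It contributes the numbers $(\rho/m_i^*)\,e^{-(u-v_i)/\varepsilon}$, where $\rho$ runs over the nonzero eigenvalues of the form
$$w\mapsto\sum_e c_e^*\,\|w-\pi(g_e)w\|^2\qquad\text{on }W_D.\tag{3.2}$$
The sum contains one edge from each orbit of edges of height $u$ that touches $D$. This edge $e$ is chosen with one end in $D$, and its other end lies in $g_e(D)$.

By Lemma 2.1(a), this proves (1.2) for every nonzero eigenvalue of $L$, with explicit $C$ and $H$. We now turn to the three theorems of [2].

### 3.2 The trivial representation

**Theorem 3.2.** Let Assumption 2.2 hold. The eigenvalues of $L^{(0)}$ are simple. They are $0$ and

$$\lambda_k\simeq-\frac{c^*_{e^*(k)}}{m_k^*}\,e^{-H_k/\varepsilon},\qquad k=2,\dots,n_G.\tag{3.3}$$

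For every initial distribution $\nu$,

$$\mathbb E^\nu[\tau_{\mathcal M_{k-1}}]=\frac1{|\lambda_k|}\Big[\mathbb P^\nu\{\tau_{A_k}<\tau_{\mathcal M_{k-1}}\}+O(\delta)\Big].\tag{3.4}$$

In particular, $\mathbb E^\nu[\tau_{\mathcal M_{k-1}}]\simeq1/|\lambda_k|$ if $\nu$ is supported in $A_k$, or more generally in the $u_k$-valleys meeting $A_k$.

### 3.3 Other irreducible representations of dimension 1

Let $\pi$ be nontrivial with $d=1$, and let $n_p$ be the number of active orbits. Then $U^{(p)}$ has dimension $n_p$ and contains no nonzero constant. So $L^{(p)}$ has $n_p$ negative eigenvalues, all given by Theorem 3.1. Here $P_D=1$ if $\pi$ is trivial on $G_D$, and $P_D=0$ otherwise.

In [2, Theorem 3.5] these eigenvalues are described through an *augmented process*. This process exists if the $a_i$ can be chosen so that the matrix $(L^{(p)}_{ij})$ has non-negative off-diagonal entries and non-positive row sums. The missing rates then lead to a cemetery state, which we regard as a state of very low energy. The augmented process has its own edge weights $\bar c_e$ and heights $\bar V_e$, read off from the leading terms of its rates (see Section 6.3).

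We say that it *has a hierarchy* if its states can be ordered, cemetery first, so that two conditions hold:

- Assumption 2.2(i) is satisfied, with the trivial group and with barriers denoted $\bar H_k$.
- For each $k\ge 2$ there is an edge $\bar e(k)$ such that every self-avoiding path of least height from $k$ to its predecessors attains that height on $\bar e(k)$ only.

Both conditions are part of the hypothesis of the asymmetric theorem that [2] applies to this process.

**Theorem 3.3.** Suppose that the augmented process exists and has a hierarchy, and label the active orbits accordingly. Then the eigenvalues of $L^{(p)}$ are simple, and they satisfy

$$\lambda_k\simeq-\frac{\bar c_{\bar e(k)}}{m_k^*}\,e^{-\bar H_k/\varepsilon},\qquad k=2,\dots,n_p+1 .$$

Without this hypothesis, we claim simplicity only when the numbers listed in Theorem 3.1 are distinct.

### 3.4 Irreducible representations of dimension larger than 1

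Suppose there are at least two orbits. Let $\sigma_i$ be the least height of an edge from $A_i$ to another orbit. By Assumption 2.3 that orbit is unique, and its index $s(i)$ is called the *successor* of $i$.

If $s(i)=j$ and $s(j)=i$ with $i<j$, we call $(i,j)$ a *cycle* with *bottom* $i$. Then $\sigma_i=\sigma_j=u_j$, so $v_i<v_j$ by Lemma 2.4(b). The cycle is *active* if both of its orbits are. In that case we set

$$S_i=L^{(p)}_{ii}-L^{(p)}_{ij}\big(L^{(p)}_{jj}\big)^{-1}L^{(p)}_{ji}.$$

The inverse exists because $\mathcal E$ is positive definite on $U_j$.

**Assumption 3.4.** For each active cycle $(i,j)$, the eigenvalues of $-S_i$ are bounded below by a positive constant times $e^{-(\sigma_i-v_i)/\varepsilon}$.

The exponent of $L^{(p)}_{ii}$ is at most $\sigma_i-v_i$. Hence Assumption 3.4 holds if the leading coefficient of $S_i$ is invertible and has the same exponent as that of $L^{(p)}_{ii}$. This is [2, Assumption 3.8], with invertibility made explicit.

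**Theorem 3.5.** Let Assumptions 2.2, 2.3 and 3.4 hold. Up to factors $1+O(\delta)$, the spectrum of $L$ on $U^{(p)}$ consists of

- the eigenvalues of $S_i$, for all bottoms $i$ of active cycles;
- the eigenvalues of $L^{(p)}_{ii}$, for all other active orbits.

By Lemma 2.1(a), the same statement holds for $L^{(p)}$ and its blocks.

## 4. Examples

**Example 4.1 (A prefactor from [2]).** Consider the case $N=8$ of [2, Section 4.2], with the representation $\pi_{1,-}$. The edge $e^*(9)$ joins the valleys $D=\{a_9\}$ and $D'=\{a_1\}$, and $c_e^*/m_1^*=4c_e/m_{a_1}$. The lines $W_D$ and $W_{D'}$ meet at an angle $\pi/8$. So (3.1) gives the factor $4\sin^2(\pi/8)=2-\sqrt2$ found there.

In the remaining examples all weights $m_x$ and $c_e$ equal $1$, and Assumptions 2.2 and 2.3 hold.

**Example 4.2 (Hitting times and the constant $\theta$).** Take $G$ trivial and the graph $2-1-3$, with energies $V_1=0$, $V_2=1$, $V_3=2$. Give $\{1,2\}$ height $10$ and $\{1,3\}$ height $5$. Then $\mathbb E^3[\tau_{\{1\}}]=e^{3/\varepsilon}$, whereas $1/|\lambda_2|\simeq e^{9/\varepsilon}$. The probability in (3.4), which is absent from [2, Theorem 3.2], therefore cannot be dropped.

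Now add an edge $\{2,3\}$ of height $5+\eta$, with $\eta>0$ small and irrational. Testing with $1_{\{3\}}$ gives $|\lambda_3|\ge e^{-3/\varepsilon}(1+e^{-\eta/\varepsilon})$. Remove the edge $\{1,2\}$ and lower $V_1$ to $-2$, and the inequalities in Assumption 2.2(i) hold with a margin that does not shrink with $\eta$, while this bound persists. So $\theta$ must in general be smaller than that margin.

**Example 4.3 (No augmented process).** Let $G=\mathbb Z/2\mathbb Z$ act on the hexagon $\mathbb Z/6\mathbb Z$ by $x\mapsto x+3$. Give the states $1,2,3$ energies $0,1,3$, and the edges $\{1,2\},\{2,3\},\{3,4\}$ heights $10,7,15$.

For the sign representation all orbits are active, and $L^{(p)}_{12}L^{(p)}_{23}L^{(p)}_{31}<0$ for any choice of the $a_i$. So no augmented process exists. The formulas of [2, Proposition 3.4] ignore this sign and give $L^{(p)}=L^{(0)}$, hence a spurious eigenvalue $0$. Theorem 3.1 gives $e^{-4/\varepsilon}$, $e^{-9/\varepsilon}$ and $4e^{-15/\varepsilon}$ for $-L^{(p)}$.

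**Example 4.4 (A singular leading coefficient).** Let $G=\mathfrak S_4$, with its standard three-dimensional representation. Let $A_1$ and $A_2$ be two copies of the set of ordered pairs of distinct elements of $\{1,2,3,4\}$. Let $A_3=\{1,2,3,4\}$, and let $A_4$ be a point. The energies are $0,1,15,28$. Join

- $(x,y)\in A_1$ to $(x,z)\in A_2$ for $z\neq y$, at height $10$;
- $(x,y)\in A_1$ to $x\in A_3$, at height $20$;
- every point of $A_3$ to $A_4$, at height $30$.

The only cycle is $(1,2)$. For an edge $\{a,b\}$ of height $10$, the spaces $W_a$ and $W_b$ are distinct planes. By Lemma 2.1(c), the leading coefficient of $S_1$ is a multiple of $1-P_aP_b$ on $W_a$. It has rank one, and the same exponent as $L^{(p)}_{11}$.

All eigenvalues of $S_1$, $L^{(p)}_{22}$ and $L^{(p)}_{33}$ have modulus at least $e^{-20/\varepsilon}$, because of the edges of height at most $20$. Yet (3.1) with $k=4$ gives the eigenvalue $\frac13e^{-30/\varepsilon}$. A nonzero leading coefficient is thus not enough for Theorem 3.5.

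## 5. Proofs – Group theory and valleys

*Proof of Lemma 2.1.* (a) Let $w_1,\dots,w_d$ be an orthonormal basis of $W$. Consider the maps

$$(f_1,\dots,f_d)\mapsto\sum_j\langle w_j,f_j(\cdot)\rangle,\qquad \varphi\mapsto\Big(\frac d{|G|}\sum_g\varphi(g(\cdot))\,\pi(g)^{-1}w_j\Big)_{j=1,\dots,d}$$

between $(U^{(p)})^d$ and $\mathbb C^{\mathcal X}$. Their composition on $\mathbb C^{\mathcal X}$ is $P^{(p)}$. Their composition on $(U^{(p)})^d$ is the identity, by Schur's relation $\frac d{|G|}\sum_g\pi(g)^{-1}M\pi(g)=(\operatorname{Tr}M)\,1$ [15, §2.2]. Both maps commute with $L$ and with multiplication by $1_{A_i}$.

(b) Each summand of $\mathcal N(f)$ or $\mathcal E(f)$ is constant along its orbit, which has $|G|/|G_x|$ or $|G|/|G_e|$ elements.

(c) An element of $U_j$ is determined by $f(y)=\pi(g_y)f(a_j)$, where $f(a_j)$ is an arbitrary vector of $W_{a_j}$. This gives the formula for the blocks. The orbit of $e$ joins $a_i$ to the states $g(a_j)$ with $g\in G_{a_i}$, and each of them arises from $|G_e|$ elements $g$. ∎

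*Proof of Lemma 2.4.* (a) For $k\ge3$ we have $H_k<H(A_{k-1},\mathcal M_k\setminus A_{k-1})\le H_{k-1}$.

(b) If the path ends in $A_i$, reversing it gives $u_k-v_k<H(A_i,\mathcal M_k\setminus A_i)\le u_k-v_i$.

(c) Let $x\in A_j$ lie in a $u$-valley whose base is not $A_j$. Then $u_j<u$. A path of height $u_j$ from $x$ to $\mathcal M_{j-1}$ stays in the valley, and by (b) it ends lower than $x$.

(d) A path of height $u_k$ from $A_k$ to $\mathcal M_{k-1}$ starts in a $u_k$-valley with base $A_k$, and ends in one whose base has smaller index. By Assumption 2.2(ii), it changes valleys only along images of $e^*(k)$. So $e^*(k)$ joins valleys with these two bases, and $v_i<v_k$ by (b) and (c).

Conversely, suppose that an edge of height $u$ joins $u$-valleys with bases $A_k$ and $A_i$, where $i<k$. Then $u_k\le u$. Also $u_k\ge u$, since the first valley does not meet $\mathcal M_{k-1}$. Hence $u=u_k$. ∎

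## 6. Proofs – Estimating eigenvalues

### 6.1 An almost orthogonal basis

This subsection uses neither the group nor any of the assumptions.

**Lemma 6.1.** Let $U=Y_1+\dots+Y_r$ with $r$ fixed. Suppose that for both $Q=\mathcal E$ and $Q=\mathcal N$,

$$Q(f,f')=O(\delta)\sqrt{Q(f)Q(f')}\tag{6.1}$$

uniformly in $f\in Y_\alpha$ and $f'\in Y_\beta$ with $\alpha\ne\beta$. Then the sum is direct. Up to factors $1+O(\delta)$, the eigenvalues of $\mathcal E$ on $U$ are those on the $Y_\alpha$ taken together.

*Proof.* For $f_\alpha\in Y_\alpha$, (6.1) and the inequality $2\sqrt{ab}\le a+b$ give $Q(\sum f_\alpha)\simeq\sum Q(f_\alpha)$. The case $Q=\mathcal N$ shows that the sum is direct. Every Rayleigh quotient agrees, up to a factor $1+O(\delta)$, with that of the orthogonal sum of the $Y_\alpha$. Now apply (2.1). ∎

Let $U$ be a space of functions that does not depend on $\varepsilon$. Grouping edges by height and states by energy, write

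$$\mathcal E=\sum_u e^{-u/\varepsilon}\mathcal E_u,\qquad \mathcal N=\sum_v e^{-v/\varepsilon}\mathcal N_v .$$

The forms $\mathcal E_u$ and $\mathcal N_v$ are non-negative and independent of $\varepsilon$. Define

$$K(u,v)=\{f\in U:\ f\text{ is constant on each }u\text{-valley, and }f(x)=0\text{ whenever }V_x<v\}.$$

Equivalently, $\mathcal E_{u'}(f)=0$ for all $u'<u$, and $\mathcal N_{v'}(f)=0$ for all $v'<v$.

For each height $u$ and each energy $v$, choose a basis of $K(u,v)$ that is orthogonal for both $\mathcal E_u$ and $\mathcal N_v$. To obtain one, diagonalise $\mathcal E_u$ relative to $\mathcal E_u+\mathcal N_v$ on a complement of the kernel of this sum, and add a basis of the kernel.

Call a basis vector $\phi$ a *mode of type $(u,v)$* if both $\mathcal E_u(\phi)$ and $\mathcal N_v(\phi)$ are positive. Set $C_\phi=\mathcal E_u(\phi)/\mathcal N_v(\phi)$. Checking on basis vectors, we see that

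$$\mathcal E_u(\phi,f)=C_\phi\,\mathcal N_v(\phi,f)\qquad\text{for all }f\in K(u,v).\tag{6.2}$$

**Proposition 6.2.** Up to factors $1+O(\delta)$, the nonzero eigenvalues of $\mathcal E$ on $U$ are the numbers $C_\phi\,e^{-(u-v)/\varepsilon}$, one for each mode $\phi$, where $(u,v)$ is its type.

*Proof.* Let $Y_0$ be the space of constant functions in $U$. We apply Lemma 6.1 to $Y_0$ and the lines spanned by the modes.

*They span $U$.* Let $u^+$ be the next height after $u$, and $v^+$ the next energy after $v$, or $+\infty$ if there is none. A basis vector of $K(u,v)$ that is not a mode lies in $K(u^+,v)$ or in $K(u,v^+)$. Moreover $K(u,\infty)=0$, and $K(\infty,v)\subset Y_0$ because the graph is connected. By descending induction, every $K(u,v)$ lies in the span of $Y_0$ and the modes. For the least $u$ and $v$, we have $K(u,v)=U$.

*They are almost orthogonal.* A mode of type $(u,v)$ satisfies

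$$\mathcal E(\phi)\simeq\mathcal E_u(\phi)\,e^{-u/\varepsilon},\qquad\mathcal N(\phi)\simeq\mathcal N_v(\phi)\,e^{-v/\varepsilon}.\tag{6.3}$$

Let $\psi$ be another mode, of type $(u',v')$. To get (6.1) for $\mathcal E$, it suffices to show that only heights of at least $\frac12(u+u')+\theta$ contribute to $\mathcal E(\phi,\psi)$. Heights below $\max(u,u')$ do not contribute, which settles the case $u\ne u'$.

If $u=u'$, we must show that $\mathcal E_u(\phi,\psi)=0$. For $v=v'$ this is the choice of basis. Otherwise, say $v<v'$. Then $\psi$ belongs to $K(u,v)$ and vanishes at energy $v$, so (6.2) gives

$$\mathcal E_u(\phi,\psi)=C_\phi\,\mathcal N_v(\phi,\psi)=0 .$$

Exchanging the roles of $(\mathcal E,u)$ and $(\mathcal N,v)$ proves (6.1) for $\mathcal N$. That argument also applies to $\psi\in Y_0$, regarded as having type $(\infty,\min_xV_x)$. For such $\psi$ we have $\mathcal E(\phi,\psi)=0$.

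The eigenvalues on $Y_0$ vanish, and the eigenvalue on the line through $\phi$ is $\mathcal E(\phi)/\mathcal N(\phi)$. Lemma 6.1 and (6.3) finish the proof. ∎

### 6.2 Proof of Theorem 3.1 and of (3.3)

Take $U=U^{(p)}$ and fix a height $u$. Choose one valley $D$ from each orbit of $u$-valleys. A function in $U$ that is constant on $u$-valleys is described by its values $w_D$ on these, which are arbitrary vectors of $W_D$.

By Lemma 2.4(c), such a function lies in $K(u,v)$ exactly when $w_D=0$ for all $D$ whose base has energy below $v$. Lemma 2.1(b) then gives

$$\mathcal N_v=|G|\sum m_i^*\,\|w_D\|^2,$$

where the sum runs over those $D$ whose base $A_i$ has energy $v$.

Suppose first that $u$ is none of the $u_k$. By Lemma 2.4(d), $\mathcal E_u/|G|$ is the sum over $D$ of the forms (3.2), evaluated at $w_D$. Both forms thus split according to $D$, and the modes are those of item 2.

Suppose now that $u=u_k$, and choose the valleys $D$ and $D'$ of item 1 as representatives. Then

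$$\mathcal E_u=|G|\,c_e^*\,\|w_D-w_{D'}\|^2 .$$

Unless $v$ equals $v_k$ or $v_i$, the two forms involve disjoint sets of coordinates, and there are no modes. For $v=v_k$ we have $w_{D'}=0$, which gives the first family in (3.1). For $v=v_i$, replace the coordinate $w_D$ by $z=w_D-P_Dw_{D'}\in W_D$. Then

$$\|w_D-w_{D'}\|^2=\|z\|^2+\langle w_{D'},(1-P_D)w_{D'}\rangle,$$

and $\mathcal N_v$ does not involve $z$. This gives the second family. Theorem 3.1 now follows from Proposition 6.2.

For the trivial representation, all $P_D$ and $\pi(g)$ equal $1$, so only the first family in (3.1) remains. This is (3.3). The eigenvalues are simple by Lemma 2.4(a). ∎

### 6.3 The one-dimensional case: proof of Theorem 3.3

Multiply the rate of the augmented process from $i$ to $j$ by $m_i^*e^{-v_i/\varepsilon}$. The resulting conductances are symmetric on active orbits, because $L^{(p)}$ is real and self-adjoint for these masses. Each conductance is a linear combination of the $e^{-V_e/\varepsilon}$. It therefore either vanishes or equals $\bar c\,e^{-\bar V/\varepsilon}[1+O(\delta)]$, which defines the weights and heights of the augmented process.

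By (2.1), dropping these error factors changes the eigenvalues only by factors $1+O(\delta)$. We then apply Proposition 6.2 to the augmented graph, with $U$ the space of functions vanishing at the cemetery. For the rest of this proof, $u_k$ and $v_k$ refer to that graph.

Fix $k$, and put $u=u_k$ and $v=v_k$. Let $B$ be the set of states reached from $k$ along edges of height at most $u$ other than $\bar e(k)$. It contains no predecessor of $k$.

We claim that all states of $B\setminus\{k\}$ have energy above $v$. Let $j$ be a lowest one, so that $j>k$ and $u_j\le u$. If $u_j=u$, then $v_j>v$ by Lemma 2.4(a). If $u_j<u$, Lemma 2.4(b) yields a state of $B$ lower than $j$, and this can only be $k$. The claim follows, and with it $1_B\in K(u,v)$.

Consider a self-avoiding path of least height from $k$ to its predecessors. Using edges lower than $u$, it joins one end of $\bar e(k)$ to $k$. It likewise joins the other end to a state of energy below $v$, by Lemma 2.4(b). So every $f\in K(u,v)$ takes the values $f(k)$ and $0$ at these two ends. No other edge of height $u$ leaves $B$, and hence

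$$\mathcal E_u(1_B,f)=\bar c_{\bar e(k)}\,f(k),\qquad\mathcal N_v(1_B,f)=m_k^*\,f(k).$$

Since $\mathcal N_v(1_B)>0$, some basis vector $\phi$ of $K(u,v)$ has $\mathcal N_v(1_B,\phi)\ne0$. Taking $f=\phi$ and expanding $1_B$ in the basis shows that $\phi$ is a mode with $C_\phi=\bar c_{\bar e(k)}/m_k^*$.

This produces $n_p$ eigenvalues, whose exponents are distinct by Lemma 2.4(a). They are therefore simple and form the whole spectrum. ∎

### 6.4 The higher-dimensional case: proof of Theorem 3.5

For an active cycle $(i,j)$, let $T=-(L^{(p)}_{jj})^{-1}L^{(p)}_{ji}$ and $Y_i=\{f+Tf: f\in U_i\}$. For all other active orbits, let $Y_i=U_i$. These spaces span $U^{(p)}$.

The function $\phi=f+Tf$ satisfies $L\phi=0$ on $A_j$ and $L\phi=S_if$ on $A_i$. By the first identity, $Tf(x)$ is the expected value of $f$ at the point where the process started at $x$ exits $A_j$. Thus $\|Tf\|_\infty\le\|f\|_\infty$. Since $v_i<v_j$, we obtain

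$$\mathcal E(\phi)=\mathcal N(f,-S_if),\qquad\mathcal N(\phi)\simeq\mathcal N(f).$$

So the eigenvalues of $\mathcal E$ on $Y_i$ are those of $-S_i$, up to factors $1+O(\delta)$. On the other spaces $Y_i$ they are exactly those of $-L^{(p)}_{ii}$. It remains to check (6.1).

Take $\phi_i\in Y_i$ with $\|\phi_i\|_\infty=1$, so that $\|\phi_i(x)\|=1$ for all $x\in A_i$. For some constant $c>0$,

$$\mathcal N(\phi_i)\ge c\,e^{-v_i/\varepsilon},\qquad\mathcal E(\phi_i)\ge c\,e^{-\sigma_i/\varepsilon}.\tag{6.4}$$

For the bottom of an active cycle, the second bound is Assumption 3.4. In all other cases it comes from a single edge of height $\sigma_i$ leaving $A_i$.

If $(i,j)$ is an active cycle, then $\mathcal E(\phi_i,\phi_j)=0$ because $L\phi_i=0$ on $A_j$. Also $\mathcal N(\phi_i,\phi_j)=O(e^{-v_j/\varepsilon})$, and $v_j\ge\frac12(v_i+v_j)+\theta$.

For any other pair $i\ne l$ the supports are disjoint, so $\mathcal N(\phi_i,\phi_l)=0$. Only edges joining the two supports contribute to $\mathcal E(\phi_i,\phi_l)$. Such an edge has height at least $\sigma_i$ and at least $\sigma_l$. It cannot have height equal to both, since the orbits of its ends would then form a cycle. Its height is therefore at least $\frac12(\sigma_i+\sigma_l)+\theta$.

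Together with (6.4), these bounds give (6.1), and Lemma 6.1 applies. ∎

## 7. Proofs – Expected first-hitting times

It remains to prove (3.4) and the last assertion of Theorem 3.2. Let

$$w_k(x)=\mathbb E^x[\tau_{\mathcal M_{k-1}}],\qquad q(x)=\mathbb P^x\{\tau_{A_k}<\tau_{\mathcal M_{k-1}}\},$$

with $w_{n_G+1}=0$. By symmetry, $w_k$ has a constant value $t_k$ on $A_k$. The strong Markov property at time $\tau_{\mathcal M_k}$ gives

$$w_k=t_k\,q+w_{k+1}.\tag{7.1}$$

We argue by descending induction on $k$. By (3.4) for $k+1$ and Lemma 2.4(a), we may assume that $\|w_{k+1}\|_\infty=O(\delta/|\lambda_k|)$.

Let $B$ be the union of the $u_k$-valleys with base $A_k$. By Lemma 2.4(d), the edges leaving $B$ are the images of $e^*(k)$, together with edges higher than $u_k$. The images of $e^*(k)$ have total conductance $\kappa^*=|G|\,c^*_{e^*(k)}e^{-u_k/\varepsilon}$. By Lemma 2.4(c) and (3.3),

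$$\mu(B)\simeq|G|\,m_k^*\,e^{-v_k/\varepsilon}\simeq\kappa^*/|\lambda_k| .\tag{7.2}$$

The function $q$ is harmonic outside $\mathcal M_k$. It therefore minimises $\mathcal E$ among functions equal to $1$ on $A_k$ and to $0$ on $\mathcal M_{k-1}$. Hence

$$\mathcal E(q)\le\mathcal E(1_B)=O(e^{-u_k/\varepsilon}),$$

and $q$ changes by $O(\delta)$ across every edge lower than $u_k$. It follows that $q=1-O(\delta)$ on $B$. It also follows that $q=O(\delta)$ at the outer end of each image of $e^*(k)$, whose valley meets $\mathcal M_{k-1}$. Thus $\mathcal E(1_B,q)\simeq\kappa^*$.

Since $-Lw_k=1$ on $B$, (7.1) yields

$$\mu(B)=\mathcal E(1_B,w_k)=\kappa^*\Big(t_k\,[1+O(\delta)]+O(\delta/|\lambda_k|)\Big).$$

Comparing with (7.2), we find $t_k\simeq1/|\lambda_k|$. Inserting this in (7.1) and integrating against $\nu$ proves (3.4). The last assertion of Theorem 3.2 holds because $q=1-O(\delta)$ on $B$. ∎
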